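\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{Cor}{Corollary}

\def\probe{\operatorname{probe}}
\def\search{\operatorname{search}}
\def\lo{\mathit{lo}}
\def\hi{\mathit{hi}}

\title{Approximate Distance Oracles with a Simpler Fast Query}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an undirected graph with $n$ vertices, $m$ edges, and non-negative edge weights. Wulff-Nilsen proved that $G$
has a distance oracle with stretch $2k-1$, size $O(kn^{1+1/k})$, and query time $O(\log k)$, and that it can be built in
$O(\min\{kmn^{1/k},\sqrt k m+kn^{1+c/\sqrt k}\})$ time for a constant $c$. We give a simpler proof. Each vertex stores one
greedily chosen list of its Thorup-Zwick levels, and a query is an ordinary binary search in this list. We then show that
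the thresholds attached to the list drop by a factor of four in every three steps. Hence an estimate from the Mendel-Naor
oracle confines the same search to a constant number of entries. This gives a short proof of Wulff-Nilsen's constant query
time result as well, with the sharper stretch $2k-1$ later obtained by Chechik.
\end{abstract}

\section{Introduction}\label{sec:Intro}
A table of all distances in a graph answers queries at once but takes quadratic space. An approximate distance oracle
saves space by returning an estimate. It has \emph{stretch} $\delta$ if the estimate always lies between the true distance
and $\delta$ times that distance.

For a weighted undirected graph with $n$ vertices and $m$ edges, Thorup and Zwick~\cite{TZ} achieved stretch $2k-1$ with
size $O(kn^{1+1/k})$ and preprocessing time $O(kmn^{1/k})$. Their query walks through the $k$ levels of a sampling
hierarchy and so takes $O(k)$ time. Wulff-Nilsen~\cite{WN12} reduced preprocessing to $O(\sqrt km+kn^{1+c/\sqrt k})$.
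Mendel and Naor~\cite{MN} obtained constant query time with stretch $O(k)$, and Mendel and Schwob~\cite{MS} gave a fast
construction of their oracle.

In~\cite{WN13}, Wulff-Nilsen showed that the Thorup-Zwick hierarchy can be queried in $O(\log k)$ time. His search runs
over nested intervals of levels. It uses a precomputed recursion on these intervals, a second tree to find maxima in them,
and a final linear scan. He also obtained stretch $(2+\epsilon)k$ in $O(1/\epsilon)$ time by refining a Mendel-Naor
estimate. That proof needs a separate query algorithm, a global rounding of distance values, pointers from rounded values
to levels, and an argument for the case where the pointers are missing.

Chechik~\cite{C14} adapted this machinery and added a second phase, reaching stretch $2k-1$ in constant time. She later
reduced the size to $O(n^{1+1/k})$~\cite{C15}. Recently, Chechik and Lifshitz~\cite{CL} obtained $O(\log\log k)$ query time
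for an oracle of stretch $2k-1$ and size $O(kn^{1+1/k})$ that also reports paths.\footnote{We know this last result only
through its statement. Our comparisons of proofs are with~\cite{WN13} and~\cite{C14}.}

\paragraph{Our contributions:}
We derive both oracles of~\cite{WN13} from one list per vertex, which we call its \emph{ladder}, and one search procedure.
The ladder is chosen so that a failed test at one entry certifies that the previous entry is accurate enough. Binary
search then gives the $O(\log k)$ bound (Theorem~\ref{Thm:Log}) with no further structure.

For constant query time (Theorem~\ref{Thm:Const}), we run the same search on a short part of the ladder. One inequality
shows that a short part suffices, and one hash table tells where it starts. No distances are rounded and there is no
second phase. Table~\ref{tab:Oracles} lists the bounds. Apart from a milder dependence on the parameter $C$, they are
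known; the contribution is the proof. We use the same outside constructions as~\cite{WN13}, together with a standard
spanner in Corollary~\ref{Cor:WN}, and no lemma of~\cite{WN13} or~\cite{C14} is assumed.

Several ideas come from earlier work. The test in Lemma~\ref{Lem:Probe}, the plan of a binary search guided by large gaps
between pivot distances, and the use of a Mendel-Naor estimate are Wulff-Nilsen's~\cite{WN13}. Chechik~\cite{C14} showed
that a constant number of precomputed levels suffices once the scale is known, and Lemma~\ref{Lem:Decay} takes the place
of her analysis.\footnote{A pointer close to our ladder step, with denominator $i$ where we use $\max\{i,k-2\}$, is
mentioned in commented-out lines of the arXiv source of~\cite{C14}. The larger denominator is what Lemma~\ref{Lem:Decay}
exploits.} The counting in Lemma~\ref{Lem:Table} is the light-edge argument of Sleator and Tarjan~\cite{ST}.

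\begin{table}
\begin{center}\small
\begin{tabular}{|c|c|c|c|}
\hline
Stretch & Query time & Preprocessing time & Reference\\
\hline
$2k-1$ & $O(k)$ & $O(\min\{kmn^{1/k},\sqrt km+kn^{1+c/\sqrt k}\})$ & \cite{TZ,WN12}\\
\hline
$2k-1$ & $O(\log k)$ & $O(\min\{kmn^{1/k},\sqrt km+kn^{1+c/\sqrt k}\})$ & \cite{WN13}, Theorem~\ref{Thm:Log}\\
\hline
$(2+\epsilon)k$ & $O(\log C/\epsilon)$ & $O(kmn^{1/k}+kn^{1+1/k}\log n+mn^{1/(Ck)}\log^3n)$ & \cite{WN13}\\
\hline
$2k-1$ & $O(1)$ & as in the previous row, for constant $C$ & \cite{C14}\\
\hline
$2k-1$ & $O(1+\log\log C)$ & $O(kmn^{1/k}+mn^{1/(Ck)}\log^3n)$ & Theorem~\ref{Thm:Const}\\
\hline
\end{tabular}
\end{center}
\caption{Oracles of size $O(kn^{1+1/k})$. Here $C\geq 2$ is an integer parameter.}\label{tab:Oracles}
\end{table}

\paragraph{Organization of the paper:}
Section~\ref{sec:Prelim} recalls the Thorup-Zwick structure. Section~\ref{sec:Log} defines ladders and proves the
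$O(\log k)$ bound. Section~\ref{sec:Const} treats constant query time, and Section~\ref{sec:Concl} has some final remarks.

\section{Preliminaries}\label{sec:Prelim}
The graph $G=(V,E)$ is connected and undirected, its edge weights are non-negative, and $d_G$ is its distance function.
Logarithms are base $2$ unless indicated. As in~\cite{TZ,WN13}, size is measured in words, preprocessing times are
expected, and query times are worst case. Static hash tables have linear size, linear construction time, and constant
lookup time~\cite{FKS}.

Consider sets $V=A_0\supseteq A_1\supseteq\dots\supseteq A_{k-1}\neq\emptyset$ and $A_k=\emptyset$, with
$d_G(u,A_k)=\infty$. For $i<k$, the \emph{pivot} $p_i(u)$ is a vertex of $A_i$ nearest to $u$. The \emph{bunch} of $u$ is
\[
  B_u=\bigcup_{i=0}^{k-1}\{w\in A_i \mid d_G(u,w)<d_G(u,A_{i+1})\}.
\]
Thorup and Zwick~\cite{TZ} construct, in $O(kmn^{1/k})$ time, such sets and a structure of size $O(kn^{1+1/k})$ that does
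the following in constant time. It returns $p_i(u)$ and $d_G(u,p_i(u))$, it tests whether $w\in B_u$, and if so it returns
$d_G(u,w)$. We need just one property of bunches, which is immediate from the definition:
\begin{equation}\label{eq:Bunch}
  \text{if } w\in A_i\setminus B_u, \text{ then } i\leq k-2 \text{ and } d_G(u,p_{i+1}(u))\leq d_G(u,w).
\end{equation}
When $k$ is bounded by a constant, the oracles of~\cite{TZ,WN12} already have constant query time. We therefore assume
$k\geq 3$.

\section{Oracle with $O(\log k)$ Query Time}\label{sec:Log}
Fix a vertex $u$ and put $a_i=d_G(u,p_i(u))$, so $a_0=0$. By a \emph{level} we mean an even integer in $[0,k-1]$, and $h$
denotes the highest level. The \emph{slope} of a level $i<h$ and the \emph{threshold} of a level $i\leq h$ are
\[
  \sigma_i=\frac{a_{i+2}-a_i}{2}\qquad\text{and}\qquad\theta_i=\frac{a_i}{\max\{i,k-2\}}.
\]
Procedure $\probe$ in Figure~\ref{fig:Search} tries to connect $u$ and $v$ through one of two pivots. We say that it
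\emph{fails} if it returns $\infty$ and that it \emph{succeeds} otherwise.

\begin{figure}[ht]
\begin{tabbing}
\quad\=\qquad\=\quad\=\kill
\>\texttt{Algorithm} $\probe(u,v,i)$\\[2pt]
\>1.\>if $p_i(u)\in B_v$ then return $d_G(u,p_i(u))+d_G(v,p_i(u))$\\
\>2.\>if $p_{i+1}(v)\in B_u$ then return $d_G(u,p_{i+1}(v))+d_G(v,p_{i+1}(v))$\\
\>3.\>return $\infty$\\[10pt]
\>\texttt{Algorithm} $\search(u,v,\lo,\hi)$\\[2pt]
\>1.\>while $\lo<\hi$\\
\>2.\>\>$j\leftarrow\lceil(\lo+\hi)/2\rceil$\\
\>3.\>\>if $\probe(u,v,i_j)<\infty$ then $\lo\leftarrow j$ else $\hi\leftarrow j-1$\\
\>4.\>return $\probe(u,v,i_{\lo})$
\end{tabbing}
\caption{Testing one level, and binary search in the ladder $i_0,\dots,i_r$ of $u$.}\label{fig:Search}
\end{figure}

\begin{Lem}\label{Lem:Probe}
Let $i$ be a level and let $d=d_G(u,v)$.
\begin{enumerate}
\item If $\probe(u,v,i)$ fails, then $i<h$ and $\sigma_i\leq d$.
\item If it succeeds and $\theta_i\leq d$, then its value is at most $(2k-1)d$.
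\end{enumerate}
Its value is never less than $d$.
\end{Lem}
\begin{proof}
The last statement is the triangle inequality. If line 2 is reached, then by~\eqref{eq:Bunch},
\begin{equation}\label{eq:Step}
  i\leq k-2\qquad\text{and}\qquad d_G(v,p_{i+1}(v))\leq d_G(v,p_i(u))\leq a_i+d.
\end{equation}
If line 3 is reached, then~\eqref{eq:Bunch} also gives $i+1\leq k-2$, so $i<h$, and
$a_{i+2}\leq d_G(u,p_{i+1}(v))\leq a_i+2d$. This proves part 1.

Now let $\theta_i\leq d$. If line 1 returns, then $d_G(u,p_i(u))=a_i\leq(k-1)d$. If line 2 returns, then $i\leq k-2$, so
$a_i\leq(k-2)d$, and~\eqref{eq:Step} gives $d_G(v,p_{i+1}(v))\leq(k-1)d$. In both cases the pivot used is within $(k-1)d$
of one query vertex, and hence within $kd$ of the other.
\end{proof}

We want a level $i$ where the probe succeeds and $\theta_i\leq d$. The second condition cannot be tested directly, since
$d$ is unknown. But by part 1, it is certified by a failed probe at any level whose slope is at least $\theta_i$. This
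suggests the following definition.

The \emph{ladder} of $u$ is the sequence of levels $i_0,\dots,i_r$, with thresholds $t_j=\theta_{i_j}$, given by $i_0=h$ and
\begin{equation}\label{eq:Ladder}
  i_{j+1}=\text{the lowest level with slope at least } t_j.
\end{equation}
It ends at the first index $r$ with $t_r=0$.

\begin{Lem}\label{Lem:Ladder}
The ladder is well defined and strictly decreasing, so $r<k$. It can be computed in $O(k)$ time.
\end{Lem}
\begin{proof}
If $t_j>0$ then $i_j>0$, and the slopes of the levels below $i_j$ have average $a_{i_j}/i_j\geq t_j$. So $i_{j+1}$ exists
and is less than $i_j$. To find it, precompute the prefix maxima of the slopes and walk down from $i_j-2$ to the lowest
level whose prefix maximum is at least $t_j$. Together these walks make one pass over the levels.
\end{proof}

\begin{Lem}\label{Lem:Search}
Let $d=d_G(u,v)$ and $0\leq\lo\leq\hi\leq r$. If $\probe(u,v,i_{\lo})$ succeeds and $t_{\hi}\leq d$, then
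$\search(u,v,\lo,\hi)$ returns a value in $[d,(2k-1)d]$.
\end{Lem}
\begin{proof}
The two hypotheses are loop invariants. Indeed, $\lo$ is set to $j$ only when the probe at $i_j$ succeeds. And $\hi$ is set
to $j-1$ only when that probe fails, in which case $t_{j-1}\leq\sigma_{i_j}\leq d$ by~\eqref{eq:Ladder} and
Lemma~\ref{Lem:Probe}. At the end $\lo=\hi$, so part 2 of Lemma~\ref{Lem:Probe} applies.
\end{proof}

Each iteration takes constant time and at least halves $\hi-\lo$, so $\search$ runs in $O(\log(\hi-\lo+2))$ time. This
gives the first theorem of~\cite{WN13}.

\begin{theorem}\label{Thm:Log}
There is a constant $c$ such that for every integer $k\geq 2$, the graph $G$ has a distance oracle with stretch $2k-1$,
size $O(kn^{1+1/k})$, query time $O(\log k)$, and preprocessing time $O(\min\{kmn^{1/k},\sqrt km+kn^{1+c/\sqrt k}\})$.
\end{theorem}
\begin{proof}
Build the Thorup-Zwick structure and add the ladders, at a cost of $O(kn)$ time and space. Answer a query by
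$\search(u,v,0,r)$. The probe at $i_0=h$ succeeds by Lemma~\ref{Lem:Probe}, and $t_r=0$, so Lemma~\ref{Lem:Search} gives
the stretch. This proves the theorem with preprocessing time $O(kmn^{1/k})$.

For the other time bound we use, as~\cite{WN13} does, the preprocessing of~\cite[Section 4]{WN12}. For $k$ above a
constant, it computes the following in $O(\sqrt km+kn^{1+c/\sqrt k})$ time, with total size $O(kn^{1+1/k})$:
\begin{itemize}
\item a set $S\subseteq V$ and, for each vertex $u$, a nearest vertex $u'\in S$ and the distance $d_G(u,u')$;
\item a Thorup-Zwick structure with parameter $k$ for a subgraph $G_S$ (taken component by component);
\item a Thorup-Zwick structure with a parameter $\kappa\leq k$ for a spanner $H$, kept only for vertices of $S$.
\end{itemize}
It is shown there that $\min\{x,\,d_G(u,u')+y+d_G(v,v')\}$ has stretch $2k-1$ whenever $x$ estimates $d_{G_S}(u,v)$ with
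stretch $2k-1$ and $y$ estimates $d_H(u',v')$ with stretch $2\kappa-1$. Our search reads only the data of its two query
vertices. So after adding ladders to both structures, we obtain $x$ and $y$ in $O(\log k)$ time.
\end{proof}

\section{Oracle with Constant Query Time}\label{sec:Const}
We keep the ladders and the search, and only change the initial values of $\lo$ and $\hi$.

\subsection{A generic algorithm}\label{subsec:Generic}
The thresholds in a ladder decay geometrically, at a rate independent of $k$.

\begin{Lem}\label{Lem:Decay}
If $j+3\leq r$, then $t_{j+3}\leq t_j/4$.
\end{Lem}
\begin{proof}
Shift indices so that the four thresholds are $t_0,\dots,t_3$. The first three are positive. For $s=1,2,3$, level $i_s$ is
below $h$, so $a_{i_s}=(k-2)t_s$. By~\eqref{eq:Ladder}, all slopes below level $i_s$ are less than $t_{s-1}$. Summing
slopes over the ranges $[i_2,i_1)$, $[i_3,i_2)$, and $[0,i_3)$ gives
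\[
  \frac{t_1-t_2}{t_0}\leq\frac{i_1-i_2}{k-2},\qquad
  \frac{t_2-t_3}{t_1}\leq\frac{i_2-i_3}{k-2},\qquad
  \frac{t_3}{t_2}\leq\frac{i_3}{k-2}.
\]
The right-hand sides add up to at most $1$. With $\rho_s=t_s/t_{s-1}$, we get
\[
  \rho_1(1-\rho_2)+\rho_2(1-\rho_3)+\rho_3\leq 1,\qquad\text{that is,}\qquad(1-\rho_2)(\rho_1+\rho_3-1)\leq 0.
\]
Since $\sigma_{i_2}\geq t_1>0$, we have $a_{i_2}<a_{i_1}$ and so $\rho_2<1$. Hence $\rho_1+\rho_3\leq 1$, and
$t_3/t_0\leq\rho_1\rho_3\leq 1/4$.
\end{proof}

An estimate of stretch $O(k)$ is either good enough already or determines the distance up to a constant factor. In the
second case, Lemma~\ref{Lem:Decay} leaves only a few ladder entries to search.

\begin{Lem}\label{Lem:Window}
Let $d=d_G(u,v)$, $\alpha\geq 1$, and $d\leq D\leq\alpha kd$. Let $\ell$ be the smallest index in the ladder of $u$ with
$t_\ell\leq D/k$, and let $\ell'=\min\{r,\ell+3\lceil\log_4\alpha\rceil\}$. Then
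\[
  d\leq\min\{D,\search(u,v,\ell,\ell')\}\leq(2k-1)d.
\]
\end{Lem}
\begin{proof}
Both terms of the minimum are at least $d$, so we are done if $D\leq kd$. Assume $D>kd$. We check the hypotheses of
Lemma~\ref{Lem:Search}. If $\ell=0$ then $i_\ell=h$, and otherwise $\sigma_{i_\ell}\geq t_{\ell-1}>D/k>d$. Either way the
probe at $i_\ell$ succeeds by Lemma~\ref{Lem:Probe}. If $\ell'=r$ then $t_{\ell'}=0$, and otherwise Lemma~\ref{Lem:Decay}
gives $t_{\ell'}\leq t_\ell/\alpha\leq D/(\alpha k)\leq d$.
\end{proof}

\subsection{Combining with the Mendel-Naor oracle}\label{subsec:MN}
It remains to find $D$ and $\ell$ in constant time. After contracting edges of weight zero, we may assume that all
weights are positive and that $u\neq v$.

We use the oracle of Mendel and Naor~\cite[Theorem 1.2 and its proof]{MN}, as constructed by Mendel and Schwob~\cite{MS}.
For $\kappa\geq 1$, it has size $O(n^{1+1/\kappa})$ and is built in $O(mn^{1/\kappa}\log^3n)$ time. It stores a collection
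of rooted trees. The leaves of each tree are distinct vertices of $G$, and each node $z$ has a label $D(z)$. Given $u$ and
$v$, the oracle finds in constant time a tree having both as leaves and their lowest common ancestor $z$ in it, such that
\[
  d_G(u,v)\leq D(z)\leq\beta\kappa\,d_G(u,v)
\]
for an absolute constant $\beta\geq 1$. We take $\kappa=Ck$ for an integer $C\geq 2$, so Lemma~\ref{Lem:Window} applies
with $D=D(z)$ and $\alpha=\beta C$.

The index $\ell$ depends only on $u$ and $z$. There are too many such pairs to store, but we are free to exchange $u$ and
$v$. Call a pair $(u,z)$ \emph{light} if $u$ is a leaf in the subtree of a child of $z$, and that subtree contains at most
half of the leaves below $z$.

\begin{Lem}\label{Lem:Table}
If $z$ is the lowest common ancestor of distinct leaves $u$ and $v$, then $(u,z)$ or $(v,z)$ is light. The number of light
pairs in all the trees is $O(n^{1+1/\kappa}\log n)$.
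\end{Lem}
\begin{proof}
The leaves $u$ and $v$ lie under different children of $z$, and these cannot both hold more than half of the leaves of
$z$. On the path from a leaf $u$ to its root, the number of leaves below the current node at least doubles at each $z$
with $(u,z)$ light. So each of the $O(n^{1+1/\kappa})$ leaves is in at most $\log n$ light pairs.
\end{proof}

In preprocessing, we store the index $\ell$ of every light pair in a hash table. A query finds $z$, exchanges $u$ and $v$
if $(u,z)$ is not in the table, looks up $\ell$, and returns the minimum in Lemma~\ref{Lem:Window}.

\subsection{Running time and space}\label{subsec:TimeSpace}
\begin{theorem}\label{Thm:Const}
For all integers $k\geq 1$ and $C\geq 2$, the graph $G$ has a distance oracle with stretch $2k-1$, size $O(kn^{1+1/k})$,
query time $O(1+\log\log C)$, and preprocessing time $O(kmn^{1/k}+mn^{1/(Ck)}\log^3n)$.
\end{theorem}
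\begin{proof}
We may assume $k\leq\lceil\log n\rceil$, as the oracle for $\lceil\log n\rceil$ meets the bounds for any larger $k$.
Lemma~\ref{Lem:Window} gives the stretch. The search covers $O(\log C)$ entries, which gives the query time. Since
$\kappa\geq 2k$ and $\log n=2k\log n^{1/(2k)}\leq 2kn^{1/(2k)}$, the table has size $O(kn^{1+1/k})$ by
Lemma~\ref{Lem:Table}.

The leaves of a subtree are consecutive in depth-first order, so the light pairs can be listed in time linear in their
number and the size of the trees. Each index $\ell$ is found by scanning a ladder in $O(k)$ time. The table thus takes
$O(n^{1+1/\kappa}\log^2n)$ time, which is dominated by the construction of the trees.
\end{proof}

The remaining results of~\cite{WN13} follow. In that paper, the bound $O(n^{1+1/k})$ on size is stated for
$k=O(\log n/\log\log n)$. The hidden constant there must be small, because the proof requires
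$k\log k\leq\frac{\epsilon}{4+2\epsilon}\log n$. We make the range explicit; for this size at every $k$, see~\cite{C15}.

\begin{Cor}\label{Cor:WN}
Let $k\geq 1$ and $0<\epsilon\leq 1$. An oracle with stretch $(2+\epsilon)k$ and size $O(kn^{1+1/k})$ can be built
\begin{enumerate}
\item in $O(kmn^{1/k}+mn^{1/(Ck)}\log^3n)$ time with query time $O(\log C/\epsilon)$, for any integer $C\geq 2$, or
\item in $O(n^{2+1/k}\log n)$ time with query time $O(1)$.
\end{enumerate}
If $\epsilon$ is constant and $k\log k\leq\frac{\epsilon}{4+\epsilon}\log n$, the size in both cases can be made
$O(n^{1+1/k})$.
\end{Cor}
\begin{proof}
Part 1 is contained in Theorem~\ref{Thm:Const}. For part 2, take $C=2$ and build the trees on a $3$-spanner of $G$ with
$O(n^{3/2})$ edges, which can be found in $O(m)$ time~\cite{BS}. This only triples $\alpha$. As
$3\leq k\leq\lceil\log n\rceil$, the trees now take $O(n^2)$ time and the bunches $O(n^{2+1/k}\log n)$.

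The last claim is trivial if $k<4/\epsilon$. Otherwise, as in~\cite{WN13}, use a slightly larger parameter
$k'=\lfloor(1+\epsilon/2)k\rfloor\geq(1+\epsilon/4)k$. The stretch is at most $(2+\epsilon)k$, and the time bounds grow by
at most a constant factor. Since $n^{1/k-1/k'}\geq n^{\epsilon/((4+\epsilon)k)}\geq k$, the size is
$O(k'n^{1+1/k'})=O(n^{1+1/k})$.
\end{proof}

\section{Concluding Remarks}\label{sec:Concl}
Both query bounds come from the rule~\eqref{eq:Ladder}. The $O(\log k)$ bound uses that the next level has a large slope.
The constant bound also uses that it is the lowest such level. The first oracle always answers through a pivot, as that of
Thorup and Zwick does. The second may return the label $D(z)$, which comes with no path. It would be interesting to know
whether the right part of a ladder can be located in constant time without this fallback.

\begin{thebibliography}{99}
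\bibitem{BS} S.~Baswana and S.~Sen. A simple and linear time randomized algorithm for computing sparse spanners in
weighted graphs. \emph{Random Structures \& Algorithms} 30(4), 2007.
\bibitem{C14} S.~Chechik. Approximate distance oracles with constant query time. \emph{STOC} 2014. arXiv:1305.3314.
\bibitem{C15} S.~Chechik. Approximate distance oracles with improved bounds. \emph{STOC} 2015.
\bibitem{CL} S.~Chechik and G.~Lifshitz. Tree covers for directed graphs: distance oracles, routing schemes and spanners.
arXiv:2611.04731, 2026.
\bibitem{FKS} M.~L.~Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time.
\emph{J.~ACM} 31(3), 1984.
\bibitem{MN} M.~Mendel and A.~Naor. Ramsey partitions and proximity data structures. \emph{J.~Eur.\ Math.\ Soc.} 9(2),
2007. arXiv:cs/0511084.
\bibitem{MS} M.~Mendel and C.~Schwob. Fast C-K-R partitions of sparse graphs. \emph{Chicago J.\ Theoret.\ Comput.\ Sci.},
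2009. arXiv:0809.1902.
\bibitem{ST} D.~D.~Sleator and R.~E.~Tarjan. A data structure for dynamic trees. \emph{J.~Comput.\ Syst.\ Sci.} 26(3), 1983.
\bibitem{TZ} M.~Thorup and U.~Zwick. Approximate distance oracles. \emph{J.~ACM} 52(1), 2005.
\bibitem{WN12} C.~Wulff-Nilsen. Approximate distance oracles with improved preprocessing time. \emph{SODA} 2012.
arXiv:1109.4156.
\bibitem{WN13} C.~Wulff-Nilsen. Approximate distance oracles with improved query time. \emph{SODA} 2013. arXiv:1202.2336.
\end{thebibliography}

\end{document}
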